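\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\def\eps{\varepsilon}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\PP{{\mathbb{P}}}
\def\d{\,{\mathrm{d}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Sharp sampling constants for random Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A61, 30B20, 41A17}
\keywords{Rademacher Fourier series, sampling, logarithmic integrability, Bernstein and Remez inequalities}

\begin{document}

\begin{abstract}
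We show that a Fourier series with random signs keeps at least the fraction
$\exp\bigl(-\frac{1+o(1)}{2\ln 2}\ln^2\frac1\gamma\bigr)$ of its energy on every subset of measure $\gamma$ of the product of the probability space with the circle. Both the power $2$ and the constant $1/(2\ln2)$ are optimal. This closes the gap left by Nazarov, Nishry and Sodin, who proved such an inequality with the power $6$ and showed that no power below $2$ is possible. The underlying small value estimate holds for all non-constant i.i.d.\ multipliers of finite variance. We deduce the exact growth of the logarithmic moments of Rademacher Fourier series, and an answer to Kahane's question on the range of random Taylor series for non-symmetric multipliers. The proof rests on Bernstein and Remez inequalities on intervals adapted to the zeros of a chain of trigonometric polynomials.
\end{abstract}

\maketitle

\section{Introduction}

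A function from a sufficiently rigid space is controlled by its values on a small set. The model case is the theorem of Logvinenko and Sereda \cite{LS}: the norm of a band-limited function is dominated by its norm on any set that fills a proportion $\gamma$ of every interval of a given length. Kovrijkine \cite{Ko} found how the constant depends on $\gamma$. Hartmann, Jaming and Kellay \cite{HJK} carried his method over to model spaces, where the length of the test intervals has to vary from place to place.

Rigidity may also come from randomness. Let $(\eps_k)$ be independent uniform signs on a probability space $\Omega$, and consider the Rademacher Fourier series
\[
f(\omega,\theta)=\sum_{k\in\Z}a_k\eps_k(\omega)e^{2\pi ik\theta},\qquad (a_k)\in\ell^2(\Z),
\]
as a function on $Q=\Omega\times\T$, with the product measure $\mu$. Nothing is assumed about the spectrum. Nevertheless, Nazarov, Nishry and Sodin \cite{NNS} proved that, for every $\Gamma\subset Q$ of measure $\gamma>0$,
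\begin{equation}\label{eq:NNS}
\int_Q|f|^2\d\mu\le\exp\Big(C\ln^6\frac2\gamma\Big)\int_\Gamma|f|^2\d\mu .
\end{equation}
Their proof develops the spreading technique that Nazarov \cite{Na} had used for lacunary series. It follows from \eqref{eq:NNS} that $\int_Q|\ln|f||^p\d\mu\le(Cp)^{6p}$ when $f$ has norm $1$ and $p\ge1$. Through Jensen's formula, this is a basic tool in the value distribution of power series with random signs. In \cite{NNS} it served to answer a question of Kahane \cite{Ka} on the range of such series; {\it see also} \cite{Ni}. It is used, still with the power $6$, in Kawada's recent work \cite{Kw} on Erd\H{o}s' problem about the zeros of random Littlewood polynomials. An example in \cite{NNS} shows that the power $6$ cannot be lowered below $2$. To our knowledge the correct power has remained unknown.

Our purpose is to show that the correct power is $2$, and to find the best constant in front of $\ln^2(1/\gamma)$ as $\gamma\to0$. It equals $1/(2\ln2)$. The proof uses no symmetry, and it applies to any non-constant i.i.d.\ multipliers of finite variance.

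Our use of good and bad intervals is in the spirit of \cite{HJK}. After a preliminary reduction, that paper works on intervals whose length is comparable to the distance to a sublevel set of the inner function. A Bernstein inequality controls the growth of the function on the good intervals, and a Remez inequality concludes.

Our preliminary reduction is to a polynomial with few terms. A large set of sign sequences contains two that differ in few places. The difference of the corresponding series is a short trigonometric polynomial, to which the Tur\'an--Nazarov inequality applies. This replaces the spreading technique, and it is what lowers the power of the logarithm.

The constant requires more work. As in Nazarov's proof of the Tur\'an lemma \cite{Na}, we remove the frequencies one at a time by first order differential operators. Along the way we follow an interval around $\theta$ whose length is adapted to the distance from $\theta$ to the zeros of the successive polynomials. On a good interval, a Remez inequality shows that a very small value prescribes one of the signs, which has probability $1/2$. On a bad interval, $\theta$ lies unusually close to a zero, and we pass to a shorter interval. The main point is that these two costs multiply. Roughly speaking, prescribing $\nu$ signs and confining $\theta$ to a set of measure $e^{-y}$ makes $f$ no smaller than $e^{-\nu y}$, and the constant comes from maximizing $\nu y$ when $\nu\ln2+y$ is given.

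\medskip

Section \ref{sec:main} contains the statements. The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:back} collects the inequalities needed for the upper bounds, which are proved in Section \ref{sec:upper}. The corollaries are derived in Section \ref{sec:cor}.

The letter $C$ stands for positive constants whose value may vary. They depend at most on the law of the multipliers, and never on the coefficients $a_k$.

\section{Notation and statement of the main results}\label{sec:main}

We identify $\T=\R/\Z$ with $[0,1)$, write $|E|$ for the Lebesgue measure of $E\subset\T$, and set $e_k(\theta)=e^{2\pi ik\theta}$. The space $Q=\Omega\times\T$ carries the measure $\mu=\PP\otimes\mathrm{d}\theta$.

\begin{definition}
The \emph{sampling constant} of a measurable set $\Gamma\subset Q$ is the smallest $K$ such that
\[
\int_Q|f|^2\d\mu\le K\int_\Gamma|f|^2\d\mu
\]
for every Rademacher Fourier series $f$. We denote by $K(\gamma)$ the supremum of the sampling constants of the sets with $\mu(\Gamma)\ge\gamma$.
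\end{definition}

\begin{theorem}\label{thm:rad}
There is an absolute constant $C$ such that, for $\ell=\ln(1/\gamma)\ge3$,
\[
\frac{\ell^2}{2\ln2}-C\ell\ \le\ \ln K(\gamma)\ \le\ \frac{\ell^2}{2\ln2}+C\frac{\ell^2}{\ln\ell}.
\]
\end{theorem}

This is a consequence of an estimate for general multipliers. From now on, $\xi$ is a complex random variable which is not almost surely constant and satisfies $\E|\xi|^2=1$. We fix $t\in(0,1]$ and $q\in(0,1)$ such that
\begin{equation}\label{eq:tq}
\PP(|\xi-z|<t)\le q\qquad\text{for every }z\in\C.
\end{equation}
As $t\to0$, the supremum over $z$ of the left hand side tends to the mass $q_*<1$ of the largest atom of $\xi$ (with $q_*=0$ if there is none). Thus every $q\in(q_*,1)$ is allowed. For random signs we take $t=1$ and $q=1/2$.

Given independent copies $\xi_k$ of $\xi$ and $(a_k)\in\ell^2(\Z)$, we write
\begin{equation}\label{eq:f}
f(\omega,\theta)=\sum_{k\in\Z}a_k\xi_k(\omega)e_k(\theta),\qquad
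\|f_\omega\|^2=\sum_{k\in\Z}|a_k\xi_k(\omega)|^2.
\end{equation}
The first series is orthogonal, so it converges in $L^2(Q)$.

\begin{theorem}\label{thm:gen}
\
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item There is $C=C(t,q)$ such that, for every series \eqref{eq:f} and every $\ell\ge3$,
\begin{equation}\label{eq:main}
\mu\left\{|f|<\|f_\omega\|\exp\Big(-\frac{\ell^2}{4\ln(1/q)}-C\frac{\ell^2}{\ln\ell}\Big)\right\}\le e^{-\ell}.
\end{equation}
\item Suppose that $\PP(\xi=z_0)=q_0>0$ for some $z_0\ne0$. For every $\ell\ge\max\bigl(3,2\ln(1/q_0)\bigr)$ there are a series \eqref{eq:f} and a set $\Gamma$ with $\mu(\Gamma)\ge e^{-\ell}$ on which $\|f_\omega\|>0$ and
\[
|f|\le\|f_\omega\|\exp\Big(-\frac{\ell^2}{4\ln(1/q_0)}+C\ell\Big).
\]
\end{enumerate}
\end{theorem}

The optimal coefficient of $\ell^2$ is therefore $1/(4\ln(1/q_*))$ whenever $\xi$ has an atom of maximal mass away from the origin. We do not claim optimality when the only such atom is at $0$, and we do not determine the second order term. The use of the random norm $\|f_\omega\|$ matters when $\PP(\xi=0)>0$, since $f$ may then vanish identically with positive probability.

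The first corollary replaces the bound $(Cp)^{6p}$ of \cite{NNS} by $(Cp)^{2p}$, with the asymptotically best $C$.

\begin{corollary}\label{cor:mom}
Let $f$ range over the Rademacher Fourier series with $\sum|a_k|^2=1$. Then
\[
\lim_{p\to\infty}\frac1{p^2}\sup_f\Big(\int_Q\bigl|\ln|f|\bigr|^p\d\mu\Big)^{1/p}=\frac1{e^2\ln2}.
\]
Moreover, $\sup_f\int_Q\exp\bigl(\alpha|\ln|f||^{1/2}\bigr)\d\mu$ is finite if $\alpha<2\sqrt{\ln2}$ and infinite if $\alpha>2\sqrt{\ln2}$.
\end{corollary}

The second one concerns Kahane's question. For symmetric multipliers it was proved in \cite{NNS}. It now covers, for instance, the series obtained by keeping or deleting each term of a power series according to the toss of a coin.

\begin{corollary}\label{cor:kah}
Suppose that $\limsup|a_k|^{1/k}=1$ and $\sum_{k\ge0}|a_k|^2=\infty$, and let $F(z)=\sum_{k\ge0}a_k\xi_kz^k$. Then, almost surely,
\[
\sum_{|z|<1,\ F(z)=b}(1-|z|)=\infty\qquad\text{for every }b\in\C,
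\]
the solutions being counted with multiplicity. In particular, $F$ maps the unit disc onto $\C$.
\end{corollary}

\begin{remark}\label{rem:deduce}
Theorem \ref{thm:rad} follows from Theorem \ref{thm:gen} with $q=q_0=1/2$. Indeed, for random signs $\|f_\omega\|^2=\int_Q|f|^2\d\mu$ for all $\omega$. If $\mu(\Gamma)\ge e^{-\ell}$, then \eqref{eq:main} with $\ell+\ln2$ in place of $\ell$ bounds $|f|$ from below on a part of $\Gamma$ of measure at least $e^{-\ell}/2$. Squaring and integrating gives the upper bound for $K(\gamma)$. The lower bound is given by the pair $(f,\Gamma)$ of (ii).
\end{remark}

\section{Proof of (ii) in Theorem \ref{thm:gen}}\label{sec:lower}

As in \cite{NNS}, we use a polynomial that has a zero of high order for one choice of the multipliers. Let $n=\lfloor\ell/(2\ln(1/q_0))\rfloor\ge1$ and
\[
f=\sum_{k=0}^{n-1}(-1)^k\binom{n-1}{k}\xi_ke_k,\qquad
\Gamma=\{\xi_0=\dots=\xi_{n-1}=z_0\}\times\{\dist(\theta,\Z)\le e^{-\ell/2}/2\}.
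\]
Then $\mu(\Gamma)=q_0^ne^{-\ell/2}\ge e^{-\ell}$. On $\Gamma$ we have $\|f_\omega\|\ge|z_0|$ and
\[
|f|=|z_0|\,|1-e_1(\theta)|^{n-1}\le\|f_\omega\|\,(\pi e^{-\ell/2})^{n-1}.
\]
Since $\ell/2>\ln\pi$, we have $(n-1)(\ell/2-\ln\pi)\ge\ell^2/(4\ln(1/q_0))-C\ell$, which proves (ii). \qed

\section{Background on Bernstein, Remez and concentration inequalities}\label{sec:back}

\subsection{Local inequalities for polynomials with few terms}

We view a trigonometric polynomial $P$ as an entire function of $\theta$. Let $Z(P)\subset\C$ be its zero set, and put
\[
d_P(\theta)=\dist\bigl(\theta,Z(P)\bigr)\in[0,\infty].
\]
This function plays the part of the distance to the sublevel set in \cite{HJK}. Estimates of the following kind are classical, {\it see} \cite{Ti,Na}. We prove the version that we need.

\begin{lemma}\label{lem:BR}
There is an absolute constant $A\ge2$ with the following property. Let $P\not\equiv0$ be a trigonometric polynomial with at most $N$ terms and with frequencies in $[-\rho,\rho]$, $\rho\ge1$. Let $\theta\in\R$.
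\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $P$ has at most $AN$ zeros in the disc $|z-\theta|\le2/\rho$.
\item If $P(\theta)\neq0$, then $|P'(\theta)|\le AN\max\bigl(\rho,1/d_P(\theta)\bigr)|P(\theta)|$.
\item If $P(\theta)\neq0$ and $|x-\theta|\le1/\rho$, then
$\displaystyle|P(x)|\le\Big(2+\frac{|x-\theta|}{d_P(\theta)}\Big)^{AN}|P(\theta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Write $g(z)=P(\theta+z/\rho)=\sum_{j=1}^Nc_je^{iy_jz}$, where $|y_j|\le2\pi$ and some $c_j$ may vanish. Normalize so that $\max_{|z|\le1}|g|=|g(z_0)|=1$ with $|z_0|\le1$. We claim that
\[
|g^{(n)}(0)|\le(4\pi N)^n,\qquad n\ge0.
\]
For $n<N$, Cauchy's inequality gives $|g^{(n)}(0)|\le n!\le N^n$. For $n\ge N$ we use induction and the equation $\prod_j(\partial_z-iy_j)g=0$:
\[
|g^{(n)}(0)|\le\sum_{j=1}^N\binom Nj(2\pi)^j(4\pi N)^{n-j}
=(4\pi N)^n\Big(\Big(1+\frac1{2N}\Big)^N-1\Big)\le(4\pi N)^n.
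\]
By Taylor's formula, $|g(z)|\le e^{4\pi N|z|}$.

Let $\zeta_1,\dots,\zeta_{n_0}$ be the zeros of $g$ in $|z|\le4$. Jensen's formula in the disc $|z-z_0|\le10$ gives $n_0\le44\pi N/\ln2$, and (a) follows.

Now write $g(z)=h(z)\prod_j(z-\zeta_j)$. On the circle $|z|=5$, and hence inside it, $|h|\le e^{20\pi N}$. Also $|h(z_0)|\ge5^{-n_0}$. So $u=20\pi N-\ln|h|$ is a nonnegative harmonic function in $|z|<4$ with $u(z_0)\le CN$. By Harnack's inequality, $|h'/h|=|\nabla u|\le CN$ for $|z|\le1$. Since $|\zeta_j|\ge\rho\,d_P(\theta)$, we get
\[
\Big|\frac{g'(0)}{g(0)}\Big|\le CN+\frac{n_0}{\rho\,d_P(\theta)},\qquad
\Big|\frac{g(z)}{g(0)}\Big|\le e^{CN}\Big(1+\frac{|z|}{\rho\,d_P(\theta)}\Big)^{n_0}\quad(|z|\le1).
\]
These inequalities give (b) and (c).
\end{proof}

\subsection{Two known inequalities}

The reduction to few terms relies on the following results, taken from \cite{Na} and \cite{Es} respectively.

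\begin{theorem}[Nazarov]\label{thm:TN}
If $P=\sum c_ke_k$ has at most $n$ nonzero terms and $E\subset\T$ has positive measure, then
\[
\max_k|c_k|\le\sup_\T|P|\le\Big(\frac{14}{|E|}\Big)^{n-1}\sup_E|P|.
\]
\end{theorem}

\begin{theorem}[Esseen]\label{thm:Es}
Let $X_1,\dots,X_n$ be independent real random variables, and let $X_k'$ be an independent copy of $X_k$. For every interval $I$ of length $u>0$,
\[
\PP\Big(\sum_kX_k\in I\Big)\le Cu\Big(\sum_k\E\min\bigl(|X_k-X_k'|^2,u^2\bigr)\Big)^{-1/2},
\]
where $C$ is an absolute constant.
\end{theorem}

\section{Proof of (i) in Theorem \ref{thm:gen}}\label{sec:upper}

In this section the constants depend only on $t$ and $q$. By enlarging $C$ in \eqref{eq:main}, we may assume that $\ell$ is large in terms of $t$ and $q$. We may also assume that only finitely many $a_k$ are nonzero. Indeed, a subsequence of the partial sums converges almost everywhere, their norms converge as well, and the inequality inside the braces of \eqref{eq:main} is strict, so Fatou's lemma applies. Set
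\[
\kappa=\ln(1/q),\qquad N=\lceil\ell^{5/4}\rceil .
\]

\begin{proposition}\label{prop:few}
For $\ell$ large, \eqref{eq:main} holds whenever at most $N$ of the $a_k$ are nonzero.
\end{proposition}

In Step 1 we deduce the theorem from this proposition, which is proved in Steps 2--4.

\subsection{Step 1 --- Reduction to few terms}

Suppose that more than $N$ of the $a_k$ are nonzero. Let $J$ be the set of indices of the $N$ largest $|a_k|$, ties being broken arbitrarily, and put
\[
\eta=\min_{k\in J}|a_k|,\qquad\tau^2=\sum_{k\notin J}|a_k|^2 .
\]

\noindent{\bf Claim 1.} {\sl For $C$ large enough, $\mu\{|f|\le\eta\,e^{-C\ell^2/\ln\ell}\}\le e^{-\ell}$.}

\begin{proof}[Proof of Claim 1]
For $k\in J$, realize $\xi_k$ as $\xi_k^{\eps_k}$, where $\xi_k^+,\xi_k^-$ are copies of $\xi$, the $\eps_k$ are uniform signs, and all these variables are independent. Let
\[
J'=\{k\in J:\ |\xi_k^+-\xi_k^-|\ge t\}.
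\]
By \eqref{eq:tq}, each $k\in J$ belongs to $J'$ with probability at least $1-q$. By Hoeffding's inequality, $\#J'\ge(1-q)N/2$ outside an event of probability at most $e^{-(1-q)^2N/2}\le e^{-\ell}/2$. Fix, outside this event, all the variables except $\eps=(\eps_k)_{k\in J'}$. Then
\[
f=f(\eps,\theta)=g(\theta)+\sum_{k\in J'}\eps_k\alpha_ke_k(\theta),\qquad|\alpha_k|\ge t\eta/2,
\]
where $g$ does not depend on $\eps$. Suppose that $E=\{(\eps,\theta):|f|\le\delta\}$ has measure at least $\gamma=e^{-\ell}/2$. It is enough to show that $\delta>\eta\,e^{-C\ell^2/\ln\ell}$.

Let $n=\lceil12\ell/\ln\ell\rceil$. For $\ell$ large we have $\#J'/n\ge\ell^{1/4}$, so that
\[
\binom{\#J'}{n}\ge\ell^{n/4}\ge e^{3\ell}\ge2/\gamma^2 .
\]
Let $U,V$ be independent uniform random subsets of $J'$ with $n$ elements, and let $\eps^U$ be the sequence $\eps$ with the signs in $U$ reversed. The map $\eps\mapsto\eps^U$ preserves the measure. By the Cauchy--Schwarz inequality, the probability that both $(\eps^U,\theta)$ and $(\eps^V,\theta)$ lie in $E$ is
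\[
\E_{\eps,\theta}\bigl(\E_U\mathbf 1_E(\eps^U,\theta)\bigr)^2\ge\gamma^2 .
\]
The event $U=V$ has probability at most $\gamma^2/2$. Hence there are $\eps$ and $U\ne V$ such that
\[
f(\eps^U,\theta)-f(\eps^V,\theta)=\sum_{k\in U\triangle V}\pm2\alpha_ke_k(\theta)
\]
has modulus at most $2\delta$ on a set of $\theta$ of measure at least $\gamma^2/2$. This polynomial has between $1$ and $2n$ terms. Theorem \ref{thm:TN} gives $t\eta\le2\delta(28/\gamma^2)^{2n}$, which is the required bound on $\delta$.
\end{proof}

\noindent{\bf Claim 2.} {\sl For $C$ large enough, $\mu\{|f|\le\tau e^{-C\ell^2/\ln\ell}\}\le e^{-\ell}$.}

\begin{proof}[Proof of Claim 2]
Let $u\ge\eta$, fix $\theta$, and put $Y_k=a_k\xi_ke_k(\theta)$. For $k\notin J$ we have $t|a_k|\le u$. So, with independent copies $Y_k'$,
\[
\sum_k\E\min\bigl(|Y_k-Y_k'|^2,u^2\bigr)\ge(1-q)t^2\tau^2 .
\]
The same sum, formed either with the real parts or with the imaginary parts of the $Y_k$, is at least half as large. Theorem \ref{thm:Es} and integration in $\theta$ give
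\[
\mu\{|f|\le u/2\}\le C_0u/\tau,\qquad u\ge\eta .
\]
Take $u=\tau e^{-\ell}/C_0$. If $u\ge\eta$, the last inequality proves the claim. If $u<\eta$, it follows from Claim 1.
\end{proof}

Now write $f=f^J+R$, where $f^J$ is the sum over $k\in J$. Since $\int_Q|R|^2\d\mu=\E\|R_\omega\|^2=\tau^2$, both $|R|$ and $\|R_\omega\|$ are at most $\tau e^{\ell/2}$ outside a set of measure $2e^{-\ell}$. With Claim 2, we get
\[
|f^J|+\|R_\omega\|\le e^{C\ell^2/\ln\ell}|f|
\]
outside a set of measure $3e^{-\ell}$. Applying Proposition \ref{prop:few} to $f^J$, we obtain
\[
\|f_\omega\|\le\|f^J_\omega\|+\|R_\omega\|\le\exp\Big(\frac{\ell^2}{4\kappa}+C\frac{\ell^2}{\ln\ell}\Big)|f|
\]
outside a set of measure $4e^{-\ell}$. By the proposition, this also holds when $f$ has at most $N$ terms. Replacing $\ell$ by $\ell+\ln4$ gives \eqref{eq:main}.

\subsection{Step 2 --- Removing the frequencies}

We turn to Proposition \ref{prop:few}. There $\|f_\omega\|\le\sqrt N\max_k|a_k\xi_k|$, and multiplication by a character moves any given frequency to $0$. It is therefore enough to show, when $a_0\neq0$, that
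\begin{equation}\label{eq:goal}
\mu\left\{|f|<|a_0\xi_0|\exp\Big(-\frac{\ell^2}{4\kappa}-C\frac{\ell^2}{\ln\ell}\Big)\right\}\le\frac{e^{-\ell}}N .
\end{equation}
We fix the parameters
\[
m=\lceil e^{\ln^2\ell}\rceil,\qquad w=\lceil\sqrt\ell\,\rceil,\qquad H=(m+2)^{AN},
\]
and divide the nonzero integers into the \emph{bands}
\[
B_j=\{\lambda\in\Z:\ m^{w(j-1)}\le|\lambda|<m^{wj}\},\qquad j\ge1 .
\]

Consider a random polynomial $P=\sum_{\lambda\in\Lambda}c_\lambda\xi_\lambda e_\lambda$ with nonzero deterministic \emph{weights} $c_\lambda$, whose \emph{spectrum} $\Lambda$ contains $0$ and at least one other point. Its \emph{top band} is the last band $B_j$ that meets $\Lambda$, and we set $s(P)=wj$. Let $\lambda(P)$ be the point of $\Lambda\cap B_j$ where $|c_\lambda|$ is largest (the smallest such point in case of a tie), and let $b(P)=|c_{\lambda(P)}|$. None of these quantities is random. We define two operations:
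\[
\mathcal DP=P-\frac{P'}{2\pi i\lambda(P)}=\sum_{\lambda\in\Lambda}\Big(1-\frac\lambda{\lambda(P)}\Big)c_\lambda\xi_\lambda e_\lambda,
\qquad
\mathcal TP=\sum_{\lambda\in\Lambda\setminus B_j}c_\lambda\xi_\lambda e_\lambda .
\]
The first removes exactly the frequency $\lambda(P)$, and the second removes the top band. Both preserve the constant term.

Only finitely many polynomials can be obtained from $f$ in this way. Let $Q_0$ be the set of $(\omega,\theta)$ at which none of them vanishes. Up to a null set, $Q_0=\{\xi_0\ne0\}\times\T$, so we may work on $Q_0$. At a point of $Q_0$, put
\[
S(P)=\{r\in\Z:\ r>s(P),\ d_P(\theta)\le m^{-r}\}.
\]
This set is empty or is a finite string of consecutive integers starting at $s(P)+1$. We call $P$ \emph{deep} if $\#S(P)\ge w$.

For each $(\omega,\theta)\in Q_0$ we start from $P=f$ and make the following moves until only the constant term is left.

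\smallskip

--- If neither $P$ nor any earlier polynomial with the same top band is deep, replace $P$ by $\mathcal DP$. This is a \emph{free} move.

--- Otherwise, if $H|P(\theta)|<t\,b(P)$, replace $P$ by $\mathcal DP$. This is a \emph{forced} move.

--- In the remaining case, replace $P$ by $\mathcal TP$. This is a \emph{cut}.

\smallskip

We number the polynomials backwards, as $P_n=f,\dots,P_0=a_0\xi_0$, where $n<N$. Move $i$ leads from $P_i$ to $P_{i-1}$. The spectra $\Lambda_i$ increase with $i$, and $s_i=s(P_i)$ is nondecreasing. Put $S_i=\emptyset$ if move $i$ is free and $S_i=S(P_i)$ otherwise, and let
\[
\nu=\text{the number of forced moves},\qquad\sigma=\#\bigcup_{i=1}^nS_i .
\]
A band is \emph{active} if it is the top band of a deep $P_i$. The move made from a deep polynomial is never free. So, if $B_j$ is active, $\bigcup S_i$ contains $wj+1,\dots,wj+w$. It follows that
\begin{equation}\label{eq:active}
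\text{there are at most $\sigma/w$ active bands.}
\end{equation}

\noindent{\bf Claim 3.} {\sl At every point of $Q_0$ where $|\xi_\lambda|\le e^\ell$ for all $\lambda$ in the spectrum of $f$,}
\[
|a_0\xi_0|\le m^{\nu\sigma}\,(ANm^{2w})^N\Big(\frac{2NHe^\ell}{t}\Big)^{\sigma/w}|f(\theta)| .
\]

\begin{proof}[Proof of Claim 3]
Suppose that $P_{i-1}=\mathcal DP_i$, and let $h=\#S(P_i)$. Then $d_{P_i}(\theta)>m^{-s_i-h-1}$ and $|\lambda(P_i)|\ge m^{s_i-w}$. The Bernstein inequality of Lemma \ref{lem:BR}(b), with $\rho=m^{s_i}$, gives
\[
|P_{i-1}(\theta)|\le\Big(1+\frac{ANm^{w+h+1}}{2\pi}\Big)|P_i(\theta)|\le ANm^{w+h+1}|P_i(\theta)| .
\]
For a free move $h<w$, so the factor is at most $ANm^{2w}$. For a forced move $h\le\sigma$, so it is at most $ANm^{2w}m^\sigma$.

If move $i$ is a cut, then $b(P_i)\le H|P_i(\theta)|/t$, and therefore
\[
|P_{i-1}(\theta)|\le|P_i(\theta)|+Ne^\ell b(P_i)\le\frac{2NHe^\ell}{t}|P_i(\theta)| .
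\]
Each cut removes an active band, so there are at most $\sigma/w$ cuts by \eqref{eq:active}. It remains to multiply these inequalities.
\end{proof}

\subsection{Step 3 --- Good and bad intervals}

We now estimate the joint distribution of $\nu$ and $\sigma$.

\medskip

\noindent{\bf Claim 4.} {\sl The set of points of $Q_0$ with given values of $\nu$ and $\sigma$ has measure at most}
\[
q^\nu\Big(\frac{4AN^5}{qm}\Big)^\sigma .
\]

\begin{proof}[Proof of Claim 4]
Put $r_0=0$ and, for $1\le i\le n$,
\[
r_i^-=\max(r_{i-1},s_i),\qquad r_i=\max\bigl(\{r_i^-\}\cup S_i\bigr),\qquad\sigma_i=r_i-r_i^- .
\]
The integers in $(r_i^-,r_i]$ belong to $S_i$ and to no $S_{i'}$ with $i'<i$. Any other $r\in S_i$ satisfies $s_i<r\le r_{i-1}$. In that case $r_{i-1}=\max S_{i'}$ for some $i'<i$, and $r\in S_{i'}$ because $s_{i'}\le s_i$. Hence $\sum_i\sigma_i=\sigma$.

The \emph{type} of a point of $Q_0$ consists of the list of the kinds of its moves (free, forced or cut) and the list $(\sigma_i)$. We first show that there are at most $N^{4\sigma}$ types with a given $\sigma$. If $\sigma=0$, all moves are free and there is one type. Let $\sigma\ge1$. In a band that is not active, all moves are free. In an active band there are some free moves, then some forced moves, and then a cut unless the band is already exhausted. The first list is thus determined by a nonempty set of at most $\sigma$ triples (active band, number of free moves, number of forced moves). There are at most $N^3$ choices for each triple, so at most $N^{3\sigma}$ choices in all. For the second list there are at most $N^\sigma$ choices.

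Now fix a type. It determines $n$, the integers $s_i$, $r_i^-$, $r_i$, and the spectra and weights of the $P_i$. We may therefore regard each $P_i$ as a fixed random polynomial, defined on all of $Q$. Let $I_r(\theta)$ be the interval of the form $[lm^{-r},(l+1)m^{-r})$, $l\in\Z$, that contains $\theta$. Let $\mathcal F_i$ be the $\sigma$-algebra on $Q$ generated by $(\xi_\lambda)_{\lambda\in\Lambda_i}$ and $I_{r_i}(\theta)$. These $\sigma$-algebras increase with $i$. We shall define events $G_i\in\mathcal F_i$, each containing all the points of our type. We start with $G_0=\{\xi_0\ne0\}$. For $i\ge1$ there are three cases.

\smallskip

\emph{Bad intervals: $\sigma_i>0$.} At a point of our type, $P_i$ has a zero within $m^{-r_i}$ of $\theta$. Let
\[
G_i=\bigl\{\dist\bigl(I_{r_i}(\theta),Z(P_i)\bigr)\le m^{-r_i}\bigr\}.
\]
Condition on $(\xi_\lambda)_{\lambda\in\Lambda_i}$, with $\xi_0\neq0$, and on the interval $I=I_{r_i^-}(\theta)$. This conditioning is finer than $\mathcal F_{i-1}$. The zeros of $P_i$ within $m^{-r_i}$ of $I$ lie within $2m^{-s_i}$ of its center, so there are at most $AN$ of them by Lemma \ref{lem:BR}(a). Each is within $m^{-r_i}$ of at most four of the $m^{\sigma_i}$ equally likely intervals $I_{r_i}(\theta)\subset I$. Thus
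\[
\mu(G_i\,|\,\mathcal F_{i-1})\le4ANm^{-\sigma_i}\qquad\text{on }G_0 .
\]

\emph{Good intervals: $\sigma_i=0$ and move $i$ is forced.} At a point of our type, $r_i+1\notin S(P_i)$ and $r_i\ge s_i$, so that $d_{P_i}(\theta)>m^{-r_i-1}$. Let $x$ be the left endpoint of $I_{r_i}(\theta)$. Since $|x-\theta|\le m^{-r_i}\le m^{-s_i}$, the Remez inequality of Lemma \ref{lem:BR}(c) gives
\[
|P_i(x)|\le(2+m)^{AN}|P_i(\theta)|=H|P_i(\theta)|<t\,b(P_i).
\]
We may therefore take $G_i=\{|P_i(x)|<t\,b(P_i)\}$, which belongs to $\mathcal F_i$. Here $\Lambda_i=\Lambda_{i-1}\cup\{\lambda(P_i)\}$. Once $\theta$ and $(\xi_\lambda)_{\lambda\in\Lambda_{i-1}}$ are given, $G_i$ confines the independent variable $\xi_{\lambda(P_i)}$ to an open disc of radius $t$. By \eqref{eq:tq},
\[
\mu(G_i\,|\,\mathcal F_{i-1})\le q .
\]

\emph{All other moves.} We take $G_i=Q$.

\smallskip

Let $n_b\le\sigma$ be the number of indices in the first case. At least $\nu-n_b$ indices are in the second case. Conditioning successively, we find
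\[
\mu\Big(\bigcap_{i=0}^nG_i\Big)\le q^{\nu-n_b}(4AN)^{n_b}m^{-\sigma}\le q^\nu\Big(\frac{4AN}{qm}\Big)^\sigma .
\]
Summing over the types proves the claim.
\end{proof}

\subsection{Step 4 --- Conclusion}

Set
\[
\beta=\ln\frac{qm}{4AN^5}=\ln^2\ell+O(\ln\ell),\qquad L=\ell+\ln(4N^2).
\]
The bound in Claim 4 is $e^{-\kappa\nu-\beta\sigma}$. Since $0\le\nu<N$ and $e^{-\beta}\le1/2$, summing a geometric series for each $\nu$ gives
\[
\mu\bigl(Q_0\cap\{\kappa\nu+\beta\sigma>L\}\bigr)\le2Ne^{-L}=\frac{e^{-\ell}}{2N}.
\]
By Chebyshev's inequality, the condition on the $\xi_\lambda$ in Claim 3 fails with probability at most $Ne^{-2\ell}\le e^{-\ell}/(2N)$.

Consider a point of $Q_0$ outside these two sets. From $\kappa\nu+\beta\sigma\le L$ we get $\nu\sigma\le L^2/(4\kappa\beta)$ and $\sigma\le L/\beta$. The first factor in Claim 3 satisfies
\[
\ln m^{\nu\sigma}\le\frac{L^2}{4\kappa}\cdot\frac{\ln m}{\beta}\le\frac{\ell^2}{4\kappa}+C\frac{\ell^2}{\ln\ell}.
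\]
For the other two factors,
\[
N\ln(ANm^{2w})\le C\ell^{7/4}\ln^2\ell,\qquad
\frac\sigma w\ln\frac{2NHe^\ell}t\le C\frac{L}{\beta w}N\ln m\le C\ell^{7/4}.
\]
Both quantities are $O(\ell^2/\ln\ell)$. This proves \eqref{eq:goal}, hence Proposition \ref{prop:few} and Theorem \ref{thm:gen}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:mom}}

Let $0<\alpha<2\sqrt{\ln2}$. By \eqref{eq:main} with $q=1/2$, and by the bound $\mu\{\ln|f|>y\}\le e^{-2y}$, there is $C_\alpha$ such that
\[
\mu\bigl\{\bigl|\ln|f|\bigr|>y\bigr\}\le C_\alpha e^{-\alpha\sqrt y},\qquad y>0 .
\]
As $\alpha$ is arbitrary in this range, the finiteness assertion follows. Moreover,
\[
\int_Q\bigl|\ln|f|\bigr|^p\d\mu\le C_\alpha\int_0^\infty py^{p-1}e^{-\alpha\sqrt y}\d y
=C_\alpha\alpha^{-2p}\int_0^\infty v^{2p}e^{-v}\d v .
\]
By Stirling's formula, the $p$-th root of the right hand side is equivalent to $4p^2/(e\alpha)^2$. Letting $\alpha\to2\sqrt{\ln2}$ gives the upper bound for the limit.

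Conversely, Theorem \ref{thm:gen}(ii) provides an $f$ of norm $1$ with $|\ln|f||\ge\ell^2/(4\ln2)-C\ell$ on a set of measure at least $e^{-\ell}$. The choice $\ell=2p$ gives the lower bound for the limit. Letting $\ell\to\infty$ shows that the supremum of the exponential integrals is infinite when $\alpha>2\sqrt{\ln2}$. \qed

\subsection{Proof of Corollary \ref{cor:kah}}

As in \cite{NNS}, we first allow for the subtraction of a random constant. No bound on this constant is needed here.

\begin{lemma}\label{lem:b}
Let $f$ be a series \eqref{eq:f} with $a_0=0$. Then
\[
\E\sup_{b\in\C}\int_\T\ln^+\frac{\|f_\omega\|}{|f(\omega,\theta)-b|}\d\theta\le C(t,q),
\]
where the integrand is taken to be $0$ when $\|f_\omega\|=0$.
\end{lemma}

\begin{proof}
By Fatou's lemma the integral is lower semicontinuous in $b$, so the supremum may be taken over a countable dense set. By monotone convergence it is enough to treat finite sets of values of $b$, on which a maximizer can be chosen measurably. We thus have to bound the expectation of the integral for an arbitrary random variable $b=b(\omega)$.

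Let $\gamma(\delta)=\mu\{|f-b|<\delta\|f_\omega\|\}$. For $h\in\T$, the difference $f^h(\omega,\theta)=f(\omega,\theta+h)-f(\omega,\theta)$ is a series \eqref{eq:f} with coefficients $a_k(e_k(h)-1)$. By the Cauchy--Schwarz inequality in $\omega$,
\begin{equation}\label{eq:triples}
|f^h(\omega,\theta)|<2\delta\|f_\omega\|\quad\text{on a set of $(\omega,\theta,h)$ of measure at least }\gamma(\delta)^2 .
\end{equation}

Let $\ell\ge3$. For $k\ne0$, the set of $h$ with $|e_k(h)-1|<e^{-\ell}$ has measure at most $e^{-\ell}/2$. Fix $\omega$. By Markov's inequality, outside a set of $h$ of measure $e^{-\ell}$, the indices $k$ with this property carry at most half of $\|f_\omega\|^2$. For such $h$ we have $\|f^h_\omega\|\ge e^{-\ell}\|f_\omega\|/2$. Applying \eqref{eq:main} to each $f^h$, we get $|f^h|\ge2e^{-C\ell^2}\|f_\omega\|$ outside a set of triples of measure $2e^{-\ell}$. Comparison with \eqref{eq:triples} gives $\gamma(e^{-C\ell^2})\le\sqrt2\,e^{-\ell/2}$. Integrating this tail estimate proves the lemma.
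\end{proof}

Since $\E\sum|a_k\xi_k|r^k<\infty$ for $r<1$, the function $F$ is almost surely holomorphic in the unit disc. Since $\PP(|\xi|\ge t)\ge1-q$, we have $\sum\E\min(1,|a_k\xi_k|^2)=\infty$. By independence, $\sum|a_k\xi_k|^2=\infty$ almost surely.

Let $r_n\uparrow1$, let $f_n(\omega,\theta)=F(r_ne^{2\pi i\theta})-F(0)$, and let $X_n$ be the supremum in Lemma \ref{lem:b} for $f_n$. Almost surely $\|(f_n)_\omega\|\to\infty$ and, by Fatou's lemma, $\liminf X_n<\infty$. For such $\omega$, every $b\in\C$ and all large $n$,
\[
\int_\T\ln|F(r_ne^{2\pi i\theta})-b|\d\theta\ge\ln\|(f_n)_\omega\|-X_n ,
\]
and the right hand side is unbounded from above. By Jensen's formula, the zeros of $F-b$ do not satisfy the Blaschke condition. \qed

\begin{thebibliography}{HJK}

\bibitem[Es]{Es}
C.-G. Esseen, \emph{On the concentration function of a sum of independent random variables}. Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 9} (1968), 290--308.

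\bibitem[HJK]{HJK}
A. Hartmann, P. Jaming \& K. Kellay, \emph{Quantitative estimates of sampling constants in model spaces}. arXiv:1707.07880.

\bibitem[Ka]{Ka}
J.-P. Kahane, \emph{Some random series of functions}. Second edition, Cambridge University Press, 1985.

\bibitem[Kw]{Kw}
S. Kawada, \emph{Universal radial laws for random polynomials: Erd\H{o}s Problem \#522 and non-universal fluctuations}. arXiv:2610.11324.

\bibitem[Ko]{Ko}
O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}. Proc. Amer. Math. Soc. {\bf 129} (2001), 3037--3047.

\bibitem[LS]{LS}
V. N. Logvinenko \& Yu. F. Sereda, \emph{Equivalent norms in spaces of entire functions of exponential type}. Teor. Funktsii Funktsional. Anal. i Prilozhen. {\bf 20} (1974), 102--111.

\bibitem[Na]{Na}
F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}. St. Petersburg Math. J. {\bf 5} (1994), 663--717.

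\bibitem[NNS]{NNS}
F. Nazarov, A. Nishry \& M. Sodin, \emph{Log-integrability of Rademacher Fourier series, with applications to random analytic functions}. St. Petersburg Math. J. {\bf 25} (2014), 467--494; arXiv:1301.0529.

\bibitem[Ni]{Ni}
A. Nishry, \emph{Topics in the value distribution of random analytic functions}. Thesis, arXiv:1310.7542.

\bibitem[Ti]{Ti}
R. Tijdeman, \emph{On the number of zeros of general exponential polynomials}. Indag. Math. {\bf 33} (1971), 1--7.

\end{thebibliography}

\end{document}
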